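\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Real plane curves of positive genus through\\ conjugation-invariant point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0\le k\le d-2$, $k\equiv d\bmod 2$, and $g=\binom{d-1}{2}-\binom{k}{2}$. We prove that every generic conjugation-invariant configuration of $3d+g-1$ points in the plane lies on a real irreducible curve of degree $d$ and genus $g$ whose nodes are all real and hyperbolic. No assumption is made on the number or the position of the real points. In particular, for each $g\ge0$, any $4g+5$ such points lie on a real curve of degree $g+2$ and genus $g$. The proof rests on a splitting of the real Severi variety into cycles modulo $2$, indexed by the number of one-sided branches of a curve. The splitting exists in all degrees and genera, although the Welschinger count is in general not invariant in positive genus. We also find the least dimension of a real linear system that forces some member to meet every real line in $k$ real points.
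\end{abstract}

\tableofcontents

\section{Introduction}

Welschinger \cite{W} found that the signed number of real rational plane curves of degree $d$ through $3d-1$ generic points, invariant under conjugation, depends only on $d$ and on the number of real points. Whenever this number is not zero, real solutions exist for every generic configuration. Mikhalkin's correspondence theorem \cite{Mi} led to a proof of its positivity for totally real configurations \cite{IKS}. For mixed configurations, it is computed by the broccoli invariants of Gathmann, Markwig and Schroeter \cite{GMS}, which were refined by G\"ottsche and Schroeter \cite{GS}.

On the tropical side the theory continues to positive genus: Schroeter and Shustin \cite{SS} constructed elliptic broccoli invariants and asked about their enumerative meaning and about higher genera. The real enumerative problem behind these questions is much less understood. The signed count of real elliptic plane curves changes with the configuration \cite[Section 3]{IKS}, and in the presence of imaginary points it changes even near the tropical limit \cite{ShSi}. Invariants of positive genus are known when the real part of the surface has enough components \cite{Sh}, and for certain constraints on an anticanonical divisor \cite{IS}. For the plane with generic point constraints, the existence of real solutions is clear if the number of complex solutions is odd. For curves with one node, it can be deduced from the Euler characteristic of a pencil with enough real base points (cf. \cite{DK}).

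Our {\bf goal} is an existence theorem in positive genus that holds for all generic conjugation-invariant configurations and allows the number of nodes to grow like $d^2$. We sort real curves by the number of their {\it one-sided branches}, that is, circles of the normalization that are not contractible in $\R P^2$. The {\bf results} are
\begin{itemize}
\item an invariant $P_k(d,g)\in\Z/2$, defined for all $d,g,k$, which counts real irreducible curves of degree $d$ and genus $g$ with $k$ one-sided branches through a generic configuration (Theorem \ref{t1} in Section \ref{sec-count});
\item the equality $P_k(d,g)=1$ for curves with $\binom k2$ nodes, where $k\le d-2$ and $k\equiv d\bmod2$, and hence the existence of real solutions in these cases (Theorem \ref{t2} and Corollary \ref{c1} in Section \ref{sec-count});
\item a sharp statement on arbitrary real linear systems: dimension $\binom k2$ forces a member that meets each real line in at least $k$ real points, and no smaller dimension does (Proposition \ref{p-index} in Section \ref{sec-index}).
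\end{itemize}

The numbers $P_k(d,g)$ differ from Welschinger invariants in two respects.
\begin{itemize}
\item They do not depend on the number of real points. They are homology classes in the space of all real curves of degree $d$, so points can be replaced by any real linear conditions. This freedom is what makes the computation possible.
\item The weight of a curve is not a product of local contributions of its nodes. When the genus drops, the curves obtained by smoothing one node need not cancel each other. They cancel against curves obtained by smoothing other nodes.
\end{itemize}

We do not settle the existence problem for all pairs $(d,g)$. In degree $d$, Theorem \ref{t2} covers $\lfloor d/2\rfloor$ values of the genus, from $d-2$ up to $\binom{d-1}2$. It says nothing, for example, about elliptic curves of large degree, and it does not interpret the broccoli numbers themselves.

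The wall-crossing scheme follows \cite{W}, and the boundary of the Severi variety is that described by Diaz and Harris \cite{DH}. The index of a real curve, used in Section \ref{sec-com}, is a classical notion (see \cite{N}).

\section{Real nodal curves}

\subsection{Branches and nodes}
Let $C\subset\PP^2$ be a reduced real curve and $\widehat C\to C$ its normalization. The real part $\R\widehat C$ is a disjoint union of circles. Each circle, together with its map to $\R P^2$, is called a {\it branch} of $C$. A branch is {\it one-sided} if its class in $H_1(\R P^2;\Z/2)=\Z/2$ is nonzero. Denote by $\kappa(C)$ the number of one-sided branches. The classes of all branches add up to $\deg C$, so that $\kappa(C)\equiv\deg C\bmod2$.

A real node is {\it hyperbolic} if it has real tangent lines, and {\it solitary} otherwise. Two non-contractible loops in $\R P^2$ always intersect. Hence
\begin{equation}\label{e1}
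\text{a real nodal curve $C$ has at least }\binom{\kappa(C)}2\text{ hyperbolic nodes.}
\end{equation}

Let $\gamma:S^1\to\R P^2$ be an immersion whose multiple points are transverse double points. Each double point divides $\gamma$ into two loops. We call it {\it odd} if both loops are non-contractible. In that case $\gamma$ itself is contractible.

\begin{lemma}\label{l-odd}
The number of odd double points of $\gamma$ is even.
\end{lemma}

{\bf Proof.} We may assume that $\gamma$ is contractible, and lift it to $\widetilde\gamma:S^1\to S^2$. The odd double points correspond to the unordered pairs $\{s,t\}$ with $\widetilde\gamma(s)=-\widetilde\gamma(t)$. Consider the map
$$\Sym^2S^1\to\Sym^2S^2,\qquad\{s,t\}\mapsto\{\widetilde\gamma(s),\widetilde\gamma(t)\}\ ,$$
from a M\"obius band to a four-manifold. The antipodal pairs form a closed surface $A\subset\Sym^2S^2$ disjoint from the diagonal, while the boundary of the band goes to the diagonal. The map is transverse to $A$ because the double points of $\gamma$ are transverse. So the number in question is congruent modulo $2$ to the intersection number of the band with $A$. A contraction of $\widetilde\gamma$ deforms the map to a constant one and keeps the boundary in the diagonal. Therefore the intersection number vanishes.
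\proofend

\subsection{Severi varieties}
Fix $d\ge2$ and $0\le g\le\binom{d-1}2$, and put
$$N=\frac{d(d+3)}2,\qquad\delta=\binom{d-1}2-g,\qquad n=N-\delta=3d+g-1\ .$$
Let $V^\circ\subset\PP^N$ be the set of irreducible nodal curves of degree $d$ with $\delta$ nodes, and let $V$ be its Zariski closure. We use three classical facts.

\begin{lemma}[Severi, Brusotti \cite{Br}]\label{l-br}
Let $C_0$ be a reduced nodal curve of degree $d$, possibly reducible. For a node $z$ of $C_0$ and a nearby curve $C$, let $\tau_z(C)$ be the critical value near $z$ of a local equation of $C$. Then the functions $\tau_z$ are part of a holomorphic coordinate system on $\PP^N$ at $C_0$. If $C_0$ is real, the coordinates can be chosen compatibly with conjugation, so that $\tau_{\overline z}(\overline C)=\overline{\tau_z(C)}$.
\end{lemma}

The node $z$ survives in $C$ exactly when $\tau_z(C)=0$. Topologically, $\widehat C$ is obtained from $\widehat C_0$ by joining the two preimages of each smoothed node with a tube. In particular, $V^\circ$ is smooth of dimension $n$, and $\kappa$ is locally constant on $\R V^\circ$.

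\begin{lemma}[Zariski \cite{Z}, see also \cite{H}]\label{l-z}
An irreducible family of reduced irreducible plane curves of degree $e$ and geometric genus $h$ has dimension at most $3e+h-1$. In the case of equality, its general member is nodal.
\end{lemma}

\begin{lemma}[Teissier \cite{T}, see also \cite{CL}]\label{l-t}
Consider a family of reduced irreducible plane curves of constant degree and geometric genus over a normal variety. Then the normalization of the total space is smooth over the base, and its fibers are the normalizations of the curves.
\end{lemma}

\subsection{The Severi variety in codimension zero and one}
For a configuration $\bw\in(\PP^2)^n$, let $\Lambda_\bw\subset\PP^N$ be the linear system of curves through $\bw$. We call $\bw$ {\it generic} if $\dim\Lambda_\bw=\delta$, and $\Lambda_\bw$ meets $V$ only at points of $V^\circ$, and transversally.

\begin{lemma}\label{l-gen}
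The generic configurations contain a dense Zariski open subset of $(\PP^2)^n$. For any $r,s\ge0$ with $r+2s=n$, they contain an open dense set of the configurations formed by $r$ real points and $s$ conjugate pairs.
\end{lemma}

{\bf Proof.} Passing through a general point lowers the dimension of any family of curves. So, for general $\bw$, the system $\Lambda_\bw$ has dimension $\delta$, it misses $V\setminus V^\circ$, and the curves of $V^\circ\cap\Lambda_\bw$ are smooth at the points of $\bw$. The scheme $V^\circ\cap\Lambda_\bw$ is then the fiber over $\bw$ of the evaluation map of the smooth $2n$-dimensional variety
$$\big\{(C,x_1,...,x_n)\ :\ C\in V^\circ,\ x_i\ \text{is a smooth point of}\ C\big\}\ .$$
A general fiber is reduced by generic smoothness. The second claim holds because the configurations of each type $(r,s)$ are Zariski dense.
\proofend

\begin{lemma}[cf. \cite{DH}]\label{l-walls}
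There is a subvariety $B\subset V$, defined over $\R$ and of dimension at most $n-2$, such that each curve $C\in V\setminus(V^\circ\cup B)$ is
\begin{enumerate}
\item[(i)] either reduced and irreducible of geometric genus $g$,
\item[(ii)] or reduced and nodal, with $\delta+1$ nodes and at most two components.
\end{enumerate}
\end{lemma}

{\bf Proof.} Let $C=\sum_{i=1}^cm_iC_i$ be a general member of an $(n-1)$-dimensional component of $V\setminus V^\circ$. Let $C_i$ have degree $d_i$ and geometric genus $g_i$. By stable reduction, $C$ is the image of a connected nodal curve of arithmetic genus $g$, whence $\sum g_i\le g$. Lemma \ref{l-z} gives
\begin{equation}\label{e2}
3d+g-2\le\sum_{i=1}^c(3d_i+g_i-1)\le3\sum_{i=1}^cd_i+g-c\ .
\end{equation}
Thus $\sum d_i=d$, so that $C$ is reduced, and $c\le2$.

If $c=1$, then either $g_1=g$, which is case (i), or $g_1=g-1$. In the latter case $C$ is nodal by Lemma \ref{l-z}, and it has $\delta+1$ nodes.

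If $c=2$, both inequalities in (\ref{e2}) are equalities. So $g_1+g_2=g$, and $C_1,C_2$ vary independently in families of maximal dimension. They are nodal by Lemma \ref{l-z}. The closures of such families are invariant under projective transformations, and hence $C_1$ and $C_2$ meet transversally at smooth points. The number of nodes is
$$\binom{d_1-1}2+\binom{d_2-1}2-g+d_1d_2=\delta+1\ .$$
\proofend

\section{Counting real curves by one-sided branches}\label{sec-count}

For $k\ge0$, let $Y_k=Y_k(d,g)\subset\R P^N$ be the closure, in the classical topology, of the set
$$\big\{C\in\R V^\circ\ :\ \kappa(C)=k\big\}\ .$$
The latter set is a union of connected components of $\R V^\circ$. So $Y_k$ is semialgebraic and is either empty or of pure dimension $n$. We regard it as an $n$-chain with coefficients in $\Z/2$.

\begin{theorem}\label{t1}
For all $d,g,k$, the chain $Y_k$ is a cycle. Denote its class by
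$$P_k(d,g)\in H_n(\R P^N;\Z/2)=\Z/2\ .$$
For each generic conjugation-invariant configuration $\bw$ of $3d+g-1$ points, the number of real irreducible curves of degree $d$ and genus $g$ that pass through $\bw$ and have exactly $k$ one-sided branches is congruent to $P_k(d,g)$ modulo $2$.
\end{theorem}

By (\ref{e1}), the set $Y_k$ is empty if $\delta<\binom k2$. The main result computes the invariant for the first remaining value of $\delta$.

\begin{theorem}\label{t2}
Let $0\le k\le d-2$, $k\equiv d\bmod2$, and $g=\binom{d-1}2-\binom k2$. Then $P_k(d,g)=1$.

Thus each generic conjugation-invariant configuration of $3d+g-1$ points lies on an odd number of real irreducible curves of degree $d$ and genus $g$ with $k$ one-sided branches. The real part of such a curve consists of $k$ embedded one-sided circles, any two crossing exactly once, and possibly some ovals disjoint from them and from each other. The curve has no singular points other than these crossings.
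\end{theorem}

The description of the curves is immediate from (\ref{e1}), since the pairs of one-sided branches use up all the nodes. The case $k=d-2$ provides a problem of each genus.

\begin{corollary}\label{c1}
For every $g\ge0$, each generic conjugation-invariant configuration of $4g+5$ points lies on a real irreducible curve of degree $g+2$ and genus $g$ whose nodes are all hyperbolic.
\end{corollary}

\begin{remark}\label{r1}
{\rm Let $N_{d,g}=\deg V$ be the number of complex solutions. Then
$$\sum_kP_k(d,g)\equiv N_{d,g}\bmod2\ .$$
The signed count of real curves has the same parity. So the invariants $P_k$ split the parity of the signed count into parts that are separately invariant, and they can be nonzero when $N_{d,g}$ is even (Example \ref{ex1}).}
\end{remark}

Theorem \ref{t1} is proved in Section \ref{sec-proof}, and Theorem \ref{t2} in Section \ref{sec-value}.

\section{Proof of Theorem \ref{t1}}\label{sec-proof}

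If $\bw$ is generic and conjugation-invariant, then $\R\Lambda_\bw$ is a projective subspace of dimension $\delta=N-n$. It meets $Y_k$ transversally, at points of $\R V^\circ$. So the second assertion of the theorem follows from the first.

Let $\nu:\widetilde V\to V$ be the normalization. Enlarge the set $B$ of Lemma \ref{l-walls} by the image of the singular locus of $\widetilde V$, which has dimension at most $n-2$. Choose a semialgebraic triangulation of $\R P^N$ compatible with $Y_k$, $\R V^\circ$, $\R B$, and the loci of real curves of types (i) and (ii) (see \cite[Section 9.2]{BCR}). We must show that each open $(n-1)$-simplex $\sigma\subset Y_k$ is a face of an even number of $n$-simplices of $Y_k$. For dimension reasons $\sigma\cap B=\emptyset$. So $\sigma$ lies in $\R V^\circ$, or consists of curves of type (i), or consists of curves of type (ii).

\subsection{Degenerations of type (i)}
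Let $U\subset V\setminus B$ be the set of reduced irreducible curves of geometric genus $g$. It is open in $V$, and it contains $V^\circ\setminus B$ and the curves of type (i). The variety $\widetilde U=\nu^{-1}(U)$ is smooth and real, so $\R\widetilde U$ is an $n$-manifold without boundary.

By Lemma \ref{l-t}, the normalizations of the curves form a smooth proper family over $\widetilde U$. This family is defined over $\R$, being the normalization of a real variety. Its real part is therefore a locally trivial fibration over $\R\widetilde U$, equipped with a continuous map to $\R P^2$. It follows that $\kappa\circ\nu$ is locally constant on $\R\widetilde U$.

The map $\nu:\R\widetilde U\to\R U$ is proper, and it is a homeomorphism over $\R V^\circ\cap U$. Hence the restriction of the chain $Y_k$ to $\R U$ is the image of the locally finite fundamental cycle of a union of components of $\R\widetilde U$. So $Y_k$ has no boundary in $\R U$. This covers the simplices in $\R V^\circ$ and those of type (i).

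\subsection{Degenerations of type (ii): the adjacent cells}
Let $\sigma$ consist of curves of type (ii), and pick $C_0\in\sigma$. Call a node of $C_0$ {\it admissible} if smoothing it alone gives an irreducible curve. If $C_0$ is irreducible, all nodes are admissible. Otherwise the admissible nodes are the common points of the two components.

By Lemma \ref{l-br}, near $C_0$ the variety $V$ is the union of the smooth sheets
$$V_z=\{\tau_{z'}=0\ \text{for all nodes}\ z'\ne z\},\qquad z\ \text{admissible}\ ,$$
and $\sigma$ is given in $\R P^N$ by the vanishing of all $\tau_z$. If $z$ is imaginary, a real point of $V_z$ satisfies $\tau_z=\overline{\tau_{\overline z}}=0$, and so it lies in $\sigma$. If $z$ is real, $\sigma$ divides $\R V_z$ into the two halves $\tau_z>0$ and $\tau_z<0$. Thus the $n$-simplices of $\R V$ adjacent to $\sigma$ correspond to the two real smoothings of each real admissible node.

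Put $k_0=\kappa(C_0)$. We compare the values of $\kappa$ on the two smoothings of such a node $z$.
\begin{enumerate}
\item[(a)] If $z$ is solitary, one smoothing creates a small oval and the other removes the real point. Both have $\kappa=k_0$.
\item[(b)] If $z$ is a crossing of two distinct branches with classes $a,b\in\Z/2$, each smoothing merges them into one branch of class $a+b$. The two values of $\kappa$ agree.
\item[(c)] Suppose that $z$ is a double point of one branch and divides it into loops with classes $a,b$. One smoothing replaces the branch by two branches of classes $a$ and $b$. The other replaces it by a single branch of class $a+b$. If $z$ is not odd, both have $\kappa=k_0$. If $z$ is odd, the values are $k_0+2$ and $k_0$.
\end{enumerate}

\subsection{Degenerations of type (ii): the cancellation}
If $C_0$ is reducible, an admissible node lies on two different components, so case (c) does not occur. Each node then contributes either zero or two simplices to $Y_k$.

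If $C_0$ is irreducible, the same holds for every node except the odd double points. Let $m$ be the number of odd double points on all branches. They are all admissible, and together they contribute $m$ simplices to $Y_{k_0}$ and $m$ simplices to $Y_{k_0+2}$. By Lemma \ref{l-odd}, $m$ is even.

So $\sigma$ is a face of an even number of simplices of $Y_k$ in every case.
\proofend

\section{Computations}\label{sec-com}

The class of $Y_k$ can be found by intersecting it with any real linear system of dimension $\delta$. We take a system with a fixed component that has no real points, and show that it meets $Y_k$ exactly once.

\subsection{The index of a real curve}
We use the same letter for a form and for the curve, possibly non-reduced, that it defines. The {\it index} $\ind F$ of a real curve $F$ is the least number of real zeros of $F|_\ell$, counted with multiplicity, over the real lines $\ell$ not contained in $F$.

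\begin{lemma}\label{l-ind}
(1) Each $F\in Y_k$ satisfies $\ind F\ge k$.

(2) If a real curve $G$ has no real points, then $\ind(GH)=\ind H$ for any real curve $H$.

(3) A real curve $H$ with $\ind H=\deg H$ is a product of real linear forms.
\end{lemma}

{\bf Proof.} (1) Let $F$ be a limit of curves $F_m\in\R V^\circ$ with $\kappa(F_m)=k$, and let $\ell\not\subset F$ be a real line. Each one-sided branch of $F_m$ meets $\R\ell$. So the divisor cut by $\ell$ on $\widehat F_m$ contains at least $k$ distinct real points, and $F_m|_\ell$ has at least $k$ real zeros counted with multiplicity. As $F|_\ell\not\equiv0$, the divisors of $F_m|_\ell$ converge to that of $F|_\ell$, and the bound passes to the limit.

(2) The form $G|_\ell$ has no real zeros for any real line $\ell$.

(3) Let $x$ be an imaginary point of $H$. The line through $x$ and $\overline x$ is real and meets $H$ at an imaginary point, so it must be a component of $H$. Thus all imaginary points of $H$ lie on finitely many real lines. The imaginary points are dense in each component of $H$, and hence each component is a real line.
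\proofend

\subsection{Proof of Theorem \ref{t2}}\label{sec-value}
Here $\delta=\binom k2$. Choose real lines $L_1,...,L_k$ in general position, and put $z_{ij}=L_i\cap L_j$. On each $L_i$ choose a pair of conjugate imaginary points $q_i,\overline q_i$. Since $d-k$ is even and positive, there is a smooth real curve $G$ of degree $d-k$ that has no real points and is transverse to all $L_i$. For instance, take a small generic perturbation of $(x_0^2+x_1^2+x_2^2)^{(d-k)/2}$. Put
$$F_0=G\,L_1\cdots L_k\ ,$$
$$\Lambda=\big\{GH\ :\ \deg H=k,\ H(q_i)=H(\overline q_i)=0,\ i=1,...,k\big\}\subset\PP^N\ .$$
The system $\Lambda$ is real and contains $F_0$. The curve $F_0$ is nodal. Its real nodes are the $\delta$ points $z_{ij}$, and its imaginary nodes are the points of $G\cap L_i$.

{\it Step 1. The dimension of $\Lambda$ is $\delta$, and $F_0$ is its only member through all $z_{ij}$.}

If $GH\in\Lambda$ passes through all $z_{ij}$, then $H$ vanishes at $k+1$ distinct points of each line $L_i$. Hence $H$ is proportional to $L_1\cdots L_k$. So $\delta$ linear conditions cut $\Lambda$ down to a point, and $\dim\Lambda\le\delta$. On the other hand,
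$$\dim\Lambda\ge\frac{k(k+3)}2-2k=\delta\ .$$

{\it Step 2. One has $\R\Lambda\cap Y_k\subset\{F_0\}$.}

Let $GH\in\R\Lambda\cap Y_k$. By Lemma \ref{l-ind}, $\ind H=k$, and $H$ is a product of $k$ real linear forms. One of them vanishes at $q_i$, and the only real line through $q_i$ is $L_i$. So $H$ is proportional to $L_1\cdots L_k$.

{\it Step 3. Near $F_0$, the set $Y_k$ is a smooth manifold through $F_0$.}

Apply Lemma \ref{l-br} to $F_0$. Let $S\subset\R P^N$ be the germ at $F_0$ of the submanifold
$$\tau_{z_{ij}}=0,\qquad1\le i<j\le k\ ,$$
of codimension $\delta$. We claim that $Y_k=S$ near $F_0$.

A curve $C\in\R V^\circ$ with $\kappa(C)=k$ has $\delta$ real nodes by (\ref{e1}). If $C$ is close to $F_0$, these nodes lie near the points $z_{ij}$, at most one near each point. Hence $C\in S$. As $S$ is closed, $Y_k\subset S$ near $F_0$.

Conversely, the curves $C\in S$ with $\tau_z(C)\ne0$ for all imaginary nodes $z$ of $F_0$ are dense in $S$. Such a curve has exactly $\delta$ nodes. Its normalization is connected, since each $L_i$ is joined to $G$ by tubes at the smoothed nodes. Therefore $C\in\R V^\circ$. No real node has been smoothed, so the branches of $C$ are small perturbations of $\R L_1,...,\R L_k$, and $\kappa(C)=k$. Taking the closure, we obtain $S\subset Y_k$.

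{\it Step 4. Transversality.}

The differential of $\tau_{z_{ij}}$ at $F_0$ is, up to a nonzero factor, the evaluation at $z_{ij}$. So the projective tangent space to $S$ at $F_0$ consists of the curves through all $z_{ij}$. By Step 1, it meets $\R\Lambda$ only at $F_0$.

Thus the $\delta$-dimensional projective subspace $\R\Lambda$ meets the cycle $Y_k$ at a single point, and transversally. Hence $P_k(d,g)=1$.
\proofend

The same method shows that the invariant vanishes for the next number of nodes.

\begin{proposition}\label{p-next}
If $k\ge1$ and $\delta=\binom k2+1$, then $P_k(d,g)=0$.
\end{proposition}

{\bf Proof.} We may assume $k\equiv d\bmod2$. Since $\delta\le\binom{d-1}2$, we have $k\le d-2$. In the definition of $\Lambda$, replace the pair $q_k,\overline q_k$ by one real point $p\notin L_1\cup...\cup L_{k-1}$. The new system has dimension at least $\delta$. As in Step 2, any of its members that lies in $Y_k$ has the form $F=G\,L_1\cdots L_{k-1}L$, where $L$ is a real line through $p$. The $k$ lines are distinct, so the delta-invariants of the real singular points of $F$ add up to $\binom k2$. By semicontinuity, nearby nodal curves have at most $\binom k2$ real nodes.

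However, a curve of $\R V^\circ$ with $\kappa=k$ has $\binom k2$ real nodes by (\ref{e1}), and then its one remaining node is real too. So the system misses $Y_k$, and the class of $Y_k$ is zero.
\proofend

\subsection{Arbitrary real linear systems}\label{sec-index}
A cycle that is not homologous to zero meets every projective subspace of complementary dimension, whether generic or not. This gives the following statement.

\begin{proposition}\label{p-index}
Let $2\le k\le d$ and $k\equiv d\bmod2$. Every real linear system of plane curves of degree $d$ and dimension $\binom k2$ has a real member of index at least $k$. Some real linear system of degree $d$ and dimension $\binom k2-1$ has no such member.
\end{proposition}

{\bf Proof.} If $k\le d-2$, the real part of the system meets the cycle $Y_k$ of Theorem \ref{t2}, and Lemma \ref{l-ind}(1) applies. If $k=d$, multiply the system by a conic without real points, apply the previous case in degree $d+2$, and use Lemma \ref{l-ind}(2).

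For the second claim, fix a real curve $G$ of degree $d-k+2$ without real points. The curves $GH$ with $\deg H=k-2$ form a system of dimension $\binom k2-1$, and its real members have index at most $k-2$.
\proofend

\begin{example}\label{ex1}
{\rm Apart from smooth curves, Theorem \ref{t2} gives real solutions for the following genera in low degrees:
$$\begin{array}{c|c|c|c|c|c|c}
d&4&5&6&7&8&9\\ \hline
g&2&3&4,\ 9&5,\ 12&6,\ 15,\ 20&7,\ 18,\ 25
\end{array}$$
Take $(d,g)=(6,4)$. The number of complex solutions is $N_{6,4}=12587820$ (see \cite{FM}), so its parity gives no information. By Theorem \ref{t2}, each generic conjugation-invariant configuration of $21$ points lies on a real irreducible sextic of genus $4$ with four one-sided branches. By Remark \ref{r1}, $P_0(6,4)+P_2(6,4)=1$. Hence the configuration also lies on a second real irreducible sextic of genus $4$, with at most two one-sided branches.}
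\end{example}

\end{document}
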